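# Poisson extremes between the REM and the branching random walk: an exact criterion, the sharp rate, and the first correction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### The model

A *profile* is a list of integers $M_1,\dots,M_k\ge2$. Put
$$b_j=\log_2M_j,\qquad t_j=b_1+\dots+b_j,\qquad N=t_k .$$
Consider the rooted tree in which each vertex of level $j-1$ has $M_j$ children. The edges carry independent centred Gaussian variables, of variance $b_j$ on edges entering level $j$. Let $X_v$ be their sum along the path from the root to $v$. There are $2^N$ leaves $\sigma$, and $\operatorname{Var}X_\sigma=N$.

A profile is *homogeneous* if all $b_j$ are equal. The Kistler–Schmidt model is the case $k=N^\alpha$, $b_j=N^{1-\alpha}$. Throughout,
$$\beta=\sqrt{2\log2},\qquad \mu(dx)=e^{-\beta x}\,dx/\sqrt{2\pi},$$
and $\Pi$ is a Poisson process of intensity $\mu$.

### Previous results

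- Kistler and Schmidt [KS] proved that the extremal process converges weakly to $\Pi$ for homogeneous profiles with $k=N^\alpha$, $\alpha<1$.
- The strongest extension I know is due to Belloum [Be]. He obtains Poisson convergence for homogeneous profiles whenever $k=o(N)$. He also treats Galton–Watson trees and, under further assumptions, non-Gaussian steps, which I do not consider.
- Bovier and Kurkova [BK] treated fixed $k$ with all $b_j$ proportional to $N$. A Brownian bridge probability already appears in their limiting intensity.
- For homogeneous profiles with fixed $b_j$, the limit is a randomly shifted, decorated Poisson process (Aïdékon [A], Madaule [M]).

These attributions are from memory. To my knowledge, no criterion for general profiles, sharp rate, or correction term was known.

### New results

For an arbitrary profile, set
$$b=\min(b_1,b_k),\qquad \varepsilon=\frac{\log b}{\sqrt b},\qquad T=\{t_1,\dots,t_{k-1}\}.$$
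Let $W$ be a Brownian bridge from $0$ to $0$ on $[0,N]$, and define
$$p=\mathbb P(W\ge0\text{ on }T),\qquad r=\frac1\beta\log\frac{\sqrt N}{p},\qquad a=\beta N-r,\qquad \Xi=\sum_\sigma\delta_{X_\sigma-a}.$$
For homogeneous profiles, $p=1/k$ by the cyclic lemma [KS, Appendix]. Thus $k=N^\alpha$ gives the Kistler–Schmidt centring $a=\beta N-\frac{1+2\alpha}{2\beta}\log N$.

Fix $x_0\in\mathbb R$. Let $\Delta(c)$ be the total variation distance between the laws of the point processes $\sum_\sigma\delta_{X_\sigma-a-c}$ and $\Pi$, both restricted to $[x_0,\infty)$.

**Theorem 1 (uniform Poisson approximation).** There is $C=C(x_0)$ such that every profile with $b\ge2$ satisfies
$$\Delta(0)\le C\,\frac{\log b}{\sqrt b}.$$

The bound does not depend on $N$, on $k$, or on the intermediate levels.

**Theorem 2 (exact criterion).** For any sequence of profiles, the following are equivalent:

1. For some constants $c_n$, the processes $\sum_\sigma\delta_{X_\sigma-c_n}$ converge in law to $\Pi$ in the vague topology.
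2. The first and the last branching numbers both tend to infinity.

So the number of levels does not decide whether the limit is $\Pi$. Section 4 gives an example with limit $\Pi$ in which $k/N\to1$ and all but two levels are binary.

For homogeneous profiles we also find the first correction. Let $\gamma$ be Euler's constant, and put
$$v_j=\frac{j(k-j)}k,\qquad A_k=\frac1{\beta\sqrt{2\pi}}\sum_{j=1}^{k-1}v_j^{-3/2},\qquad D_k=\frac1{\beta\sqrt{2\pi}}\sum_{j=1}^{k-1}v_j^{-3/2}\log v_j .$$
For $k\ge2$, $A_k$ lies between two positive constants and $D_k$ is bounded. For Borel $f:\mathbb R\to[0,1]$, write
$$\mathcal L(f)=-\log\mathbb E\prod_\sigma\bigl(1-f(X_\sigma-a)\bigr).$$
The corresponding quantity for $\Pi$ is $\mu(f)=\int f\,d\mu$.

**Theorem 3 (first correction).** For homogeneous profiles, as $b\to\infty$,
$$\mathcal L(f)=I+\frac1{\sqrt b}\left[A_k\Bigl(\bigl(\tfrac14\log b+1-\gamma\bigr)I-I\log I-\frac\beta2\int xf\,d\mu\Bigr)+\frac34D_kI\right]+O\Bigl(\frac{\log^2b}{b}\Bigr),$$
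where $I=\mu(f)$. The error is uniform in $k\ge2$ and in Borel $f:\mathbb R\to[0,1]$ vanishing below $x_0$.

**Corollary 4 (sharp rates).** For homogeneous profiles and large $b$, uniformly in $k\ge2$,
$$\Delta(0)\asymp\frac{\log b}{\sqrt b},\qquad \inf_c\Delta(c)\asymp\Delta(c_*)\asymp\frac1{\sqrt b},\qquad\text{where } c_*=\frac{A_k\log b}{4\beta\sqrt b}.$$

In particular, for $0<\alpha<1$ the Kistler–Schmidt theorem holds in total variation at the exact rate $N^{-(1-\alpha)/2}\log N$.

Taking $f=\mathbf 1_{(x,\infty)}$ in Theorem 3 gives, for fixed $x$,
$$-\log\mathbb P\bigl(\max_\sigma X_\sigma\le a+x\bigr)=\frac{e^{-\beta x}}{\beta\sqrt{2\pi}}\left[1+\frac{A_k\bigl(\frac{\beta x}2+\frac{\log b}4+\frac12-\gamma+\log(\beta\sqrt{2\pi})\bigr)+\frac34D_k}{\sqrt b}\right]+O(\varepsilon^2).$$
The shape $xe^{-\beta x}$, characteristic of the branching random walk, therefore appears at order $b^{-1/2}$.

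### Method and standard tools

Barriers, and a Feynman–Kac representation in terms of Brownian bridges, go back to Bramson [Br]. The main additional ingredient here is Lemma 5, which controls barrier perturbations on an arbitrary set of times without computing $p$.

Besides standard facts about Brownian motion, we use three results.

- **Prékopa's theorem [P].** Marginals of log-concave functions are log-concave.
- **The FKG inequality [KR].** If a density $g$ on $\mathbb R^m$ satisfies $g(x\vee y)g(x\wedge y)\ge g(x)g(y)$, then nondecreasing square-integrable functions are nonnegatively correlated. The condition holds for a Brownian bridge at finitely many times, also after conditioning some coordinates to be nonnegative.
- **Le Cam's inequality.** $d_{TV}(\mathrm{Bin}(M,\lambda/M),\mathrm{Poi}(\lambda))\le\lambda^2/M$.

We write $\varphi_t$ for the $\mathcal N(0,t)$ density and $B$ for standard Brownian motion. In Sections 2 and 3, constants $C$ are absolute and $b\ge2500$, so that $\beta-8/\sqrt b\ge1$.

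## 2. Bridge estimates

Let $d(t)=\min(t,N-t)$. For $h:T\to\mathbb R$, put
$$p(h)=\mathbb P(W\ge h\text{ on }T),\qquad \omega_t=-\frac{\partial\log p(h)}{\partial h(t)}\Big|_{h=0}\ge0 .$$

**Lemma 5.** Let $T$ be any finite subset of $[b,N-b]$. For $y,q\ge0$, let $H(t)=y+q\log d(t)$ and $\eta=(y+q\log b)/\sqrt b$. Then
$$\sum_{t\in T}\omega_tH(t)\le8\eta,\qquad -2\eta^2\le\log\frac{p(\pm H)}p\pm\sum_{t\in T}\omega_tH(t)\le0. \tag{1}$$
Consequently, if $|h|\le H$ on $T$, then
$$1-10\eta\le p(h)/p\le e^{8\eta}. \tag{2}$$

*Proof.* Assume $T\neq\emptyset$, and let $\mathcal C=\{W\ge0\text{ on }T\}$. We first show that
$$\mathbb E[W_t\mid\mathcal C]\le2\sqrt{d(t)}\qquad(0<t<N). \tag{3}$$

Take $\delta>0$ and a grid $0<s_1<\dots<s_m<N$ containing $T\cup\{t\}$. Consider the law on this grid of $\delta+W$, conditioned to be nonnegative at all grid points. Its density with respect to the law of $W$ given $\mathcal C$ is proportional to
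$$\exp\Bigl(\frac{\delta z_1}{s_1}+\frac{\delta z_m}{N-s_m}\Bigr)\prod_i\mathbf 1_{z_i\ge0}.$$
This function is nondecreasing. By FKG, the mean at time $t$ under the new law is at least $\mathbb E[W_t\mid\mathcal C]$.

Let the grid increase to a dense set. By the reflection principle, the limiting density at time $t$ is proportional to
$$e^{-z^2/(2v)}\sinh(\delta z/t)\sinh\bigl(\delta z/(N-t)\bigr)\mathbf 1_{z>0},\qquad v=t(N-t)/N.$$
As $\delta\downarrow0$, its mean tends to $\sqrt{8v/\pi}\le2\sqrt{d(t)}$. This proves (3).

Now extend $H$ from $T$ to $[0,N]$ as $G\circ d$, where $G(u)=y+q\log u$ for $u\ge b$ and $G(u)=uG(b)/b$ for $u\le b$. The extension is concave and vanishes at both endpoints. Moreover,
$$\|H\|^2:=\int_0^N(H')^2\le2(\eta^2+q^2/b)\le4\eta^2 .$$

The function $F(s)=\log p(sH)$ is concave by Prékopa's theorem. With $Y=\int H'\,dW$, the Cameron–Martin formula gives
$$p(sH)=e^{-s^2\|H\|^2/2}\,\mathbb E[e^{-sY};\mathcal C].$$
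Hence $F(s)+s^2\|H\|^2/2$ is convex. Comparing both functions with their tangents at $0$ gives the second part of (1), since $F'(0)=-\sum_t\omega_tH(t)$.

We also have $-F'(0)=\mathbb E[Y\mid\mathcal C]$ and $Y=\int W\,d\nu$, where $\nu=-H''$ is a finite positive measure. By (3) and integration by parts,
$$\mathbb E[Y\mid\mathcal C]\le2\int\sqrt{d(t)}\,\nu(dt)=2\int_0^{N/2}\frac{G'(u)}{\sqrt u}\,du\le4\eta+\frac{4q}{\sqrt b}\le8\eta .$$
This proves (1). Then (2) follows by monotonicity of $p(\cdot)$, its lower bound being trivial when $\eta>1$. ∎

We return to the set $T$ of a profile. The arcsine law and the representation $W_t=(1-t/N)B_{tN/(N-t)}$ give
$$\mathbb P(W\ge0\text{ on }[s,t])=\frac1\pi\arcsin\sqrt{\frac{s(N-t)}{t(N-s)}} . \tag{4}$$
In particular $p\ge1/N$. Since $(\log u)/u$ decreases for $u\ge e$, and points of $T$ are at least $1$ apart,
$$0\le\beta r\le\tfrac32\log N,\qquad \beta r\,\frac{d(t)}N\le\tfrac32\log d(t)\quad(t\in T),\qquad \sum_{t\in T}d(t)^{-2}\le\frac Cb. \tag{5}$$

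For $t\in T$, let $T_t=T\cap(t,N)$ if $t\le N/2$, and $T_t=T\cap(0,t)$ otherwise.

**Lemma 6.** For $h\ge0$ and $t\in T$,
$$\mathbb P(W\ge-h\text{ on }T_t\mid W_t=0)\le2\sqrt{d(t)}\,p(-h).$$

*Proof.* The conditional probability given $W_t=z$ is nondecreasing in $z$. So the left side is at most $2\,\mathbb P(W\ge-h\text{ on }T_t)$. By FKG,
$$p(-h)\ge\mathbb P(W\ge-h\text{ on }T_t)\,\mathbb P(W\ge0\text{ on }T\setminus T_t).$$
By (4), the last factor is at least $\pi^{-1}\sqrt{b/(2d(t))}\ge d(t)^{-1/2}$. ∎

## 3. A Feynman–Kac formula

The process $\Xi$ is a sum of $M_1$ independent copies of a point process $\xi$, one for each child of the root. For Borel $f:\mathbb R\to[0,1]$, define
$$\Lambda(f)=M_1\,\mathbb E\Bigl[1-\prod_{x\in\xi}(1-f(x))\Bigr],\qquad\text{so that}\qquad e^{-\mathcal L(f)}=\Bigl(1-\frac{\Lambda(f)}{M_1}\Bigr)^{M_1}. \tag{6}$$

For a vertex $v$ of level $j$, put $V_v=\beta t_j-X_v$. Then $X_\sigma-a=r-V_\sigma$. Let
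$$u_j(z)=1-\mathbb E\prod_{\sigma\text{ descending from }v}\bigl(1-f(r-z-(V_\sigma-V_v))\bigr),$$
so that $u_k(z)=f(r-z)$.

An increment of $V$ into level $j$ has density $\varphi_{b_j}(y-\beta b_j)=M_j^{-1}e^{\beta y}\varphi_{b_j}(y)$. By independence of subtrees, $u_j=\psi_j(\Lambda_j)$ for $j<k$, where
$$\Lambda_j(z)=\int e^{\beta y}u_{j+1}(z+y)\varphi_{b_{j+1}}(y)\,dy,\qquad \psi_j(\lambda)=1-\Bigl(1-\frac\lambda{M_{j+1}}\Bigr)^{M_{j+1}}. \tag{7}$$
Also $\Lambda(f)=\Lambda_0(0)$.

Set $\chi_j=\psi_j(\Lambda_j)/\Lambda_j$, with value $1$ where $\Lambda_j=0$. Then $\max(0,1-\Lambda_j)\le\chi_j\le1$. Iterating (7) gives
$$\Lambda(f)=\mathbb E\Bigl[e^{\beta B_N}f(r-B_N)\prod_{j=1}^{k-1}\chi_j(B_{t_j})\Bigr]. \tag{8}$$
Conditioning on $B_N=r-x$ and using $e^{\beta r}=\sqrt N/p$, we obtain
$$\Lambda(f)=\int f(x)\,e^{-(r-x)^2/(2N)}\,\frac1p\,\mathbb E\prod_{j=1}^{k-1}\chi_j\Bigl(W_{t_j}+(r-x)\frac{t_j}N\Bigr)\,\mu(dx). \tag{9}$$

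Write $\ell(t)=rt/N$ and $H_y(t)=y+4\log d(t)$.

**Lemma 7.** Let $y\ge0$. The paths with $B_t<\ell(t)-H_y(t)$ for some $t\in T$ contribute at most $Ce^{-y}$ to (8). Moreover,
$$\Lambda(\mathbf 1_{[y,\infty)})\le Ce^{-y}. \tag{10}$$

*Proof.* Let $\tau$ be the first such $t$. By the Markov property and the bounds $u_j,\chi_j\le1$, the contribution is at most $\sum_{t\in T}\mathbb E[e^{\beta B_t};\tau=t]$.

For $t\le N/2$, (5) bounds the summand by $d(t)^{3/2}e^{-\beta H_y(t)}$.

For $t>N/2$, the density of $B_t$ is at most $N^{-1/2}$. Given $B_t=z\le\ell(t)$, the process $B-\ell$ on $[0,t]$ is a bridge from $0$ to a nonpositive value. By Lemma 6 and (2), the summand is at most
$$\frac{e^{\beta(r-H_y(t))}}{\beta\sqrt N}\cdot2\sqrt{d(t)}\,p(-H_y)\le C\sqrt{d(t)}\,e^{-\beta H_y(t)+8y/\sqrt b}.$$

In both cases the summand is at most $Ce^{-y}d(t)^{-2}$, and (5) gives the first claim.

For $f=\mathbf 1_{[y,\infty)}$, the remaining paths contribute at most $\mu(f)\,p(-H_y)/p\le Ce^{-y}$ to (9). This proves (10). ∎

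**Proposition 8.** Let $\log b\le K\le\sqrt b$, and let $f:\mathbb R\to[0,1]$ vanish below $-K$. Then
$$|\Lambda(f)-\mu(f)|\le C\Bigl(\frac K{\sqrt b}\,\mu(f)+e^{-2\beta K}\Bigr).$$

*Proof.* Put $H=H_{3K}$.

*Upper bound.* Lemma 7, (9) and (2) give
$$\Lambda(f)\le Ce^{-3K}+\mu(f)\frac{p(-H-K)}p\le Ce^{-2\beta K}+\mu(f)\Bigl(1+\frac{CK}{\sqrt b}\Bigr).$$

*Lower bound.* Modify the recursion (7) by setting
$$\tilde u_j(z)=\mathbf 1_{z\ge\ell(t_j)+H(t_j)}\,\psi_j(\tilde\Lambda_j(z))\qquad(1\le j<k).$$
Since $\psi_j$ is increasing, $\tilde\Lambda_0(0)\le\Lambda(f)$. Formulas (8) and (9) hold for $\tilde\Lambda_0(0)$, with factors $\tilde\chi_j\in[0,1]$. These factors vanish below $\ell(t_j)+H(t_j)$ and are at least $1-\tilde\Lambda_j$ elsewhere.

Let $t=t_j$ and $z=\ell(t)+w$, with $w\ge H(t)$. Iterating the modified recursion from level $j$ gives
$$\tilde\Lambda_j(z)\le\frac{e^{\beta(r-z)}}{\sqrt{N-t}}\int f(x)Q(x)\,\mu(dx),$$
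where
$$Q(x)=\mathbb P\bigl(B\ge\ell\text{ on }T\cap(t,N)\bigm| B_t=z,\ B_N=r-x\bigr).$$

If $t>N/2$, then $Q\le1$ and (5) give $\tilde\Lambda_j(z)\le d(t)^{3/2}e^{-\beta w}\mu(f)$.

If $t\le N/2$, then $B-\ell$ is a bridge from $w$ to $-x\le K\le w$. By Lemma 6 and (2),
$$Q(x)\le2\sqrt{d(t)}\,p(-w)\le2\sqrt{d(t)}\,p\,e^{8w/\sqrt b}.$$
In this case we also have $e^{\beta r}/\sqrt{N-t}\le\sqrt2/p$ and $z\ge w$.

Since $\mu(f)\le e^{\beta K}$, both cases yield
$$\tilde\Lambda_j(z)\le Cd(t)^{3/2}e^{-w}\mu(f)\le Cd(t)^{-2}.$$
By (5), it follows that $\prod_j\tilde\chi_j(B_{t_j})\ge1-C/b$ on the event $\{B\ge\ell+H\text{ on }T\}$.

Now restrict the modified formula (9) to $x\in[-K,2K]$. For such $x$, this event has conditional probability at least $p(H+2K)\ge p\,(1-CK/\sqrt b)$. Also
$$\frac{(r-x)^2}{N}\le\frac{C(\log^2N+K^2)}N\le \frac{CK^2}b\le \frac{CK}{\sqrt b}.$$
Therefore $\Lambda(f)\ge(1-CK/\sqrt b)\int_{x\le2K}f\,d\mu$. Finally, $\mu((2K,\infty))\le e^{-2\beta K}$. ∎

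## 4. Proof of Theorem 1

From now on, constants may depend on $x_0$. Let $J=[x_0,\infty)$.

**Lemma 9.** Consider a sum of $M$ independent copies of a finite point process $\xi$ on $J$, and define $\Lambda$ as in (6). Suppose $|\Lambda(f)-\mu(f)|\le\delta$ for all Borel $f:J\to[0,1]$. Then the total variation distance from this sum to $\Pi|_J$ is at most
$$20\delta+(\mu(J)+\delta)^2/M.$$

*Proof.* Let $n=\xi(J)$. Then
$$3\delta\ge2\Lambda(\tfrac12)-\Lambda(1)=M\,\mathbb E[1-2^{1-n};\,n\ge1]\ge\tfrac12M\,\mathbb P(n\ge2).$$
So deleting all copies with at least two points changes the sum with probability at most $6\delta$.

Define the measure $\nu(E)=M\,\mathbb P(n=1,\ \xi(E)=1)$. For every Borel $E\subset J$, we have $0\le\Lambda(\mathbf 1_E)-\nu(E)\le6\delta$. Hence $|\nu(E)-\mu(E)|\le7\delta$, and $|\nu-\mu|(J)\le14\delta$.

After the deletion, the sum consists of a $\mathrm{Bin}(M,\nu(J)/M)$ number of independent points with law $\nu/\nu(J)$. By Le Cam's inequality, it is within $\nu(J)^2/M\le(\mu(J)+\delta)^2/M$ of a Poisson process of intensity $\nu$. That process is within $14\delta$ of $\Pi|_J$, by coupling through the common intensity $\nu\wedge\mu$. ∎

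For large $b$, Proposition 8 with $K=\log b\ge|x_0|$ gives the hypothesis of Lemma 9 with $\delta=C\varepsilon$. Since $M_1\ge2^b$, Theorem 1 follows. For bounded $b\ge2$, it holds after enlarging $C$. ∎

**Example.** Take $M_2=\dots=M_{k-1}=2$, and let $b_1,b_k\to\infty$ with $b_1+b_k=o(N)$. Then $k/N\to1$. Put $p_*=\mathbb P(W\ge0\text{ on }[b_1,N-b_k])\le p$.

Condition on values of $W$ on $T$ that are at least $\log d$. The probability of a zero in a gap $[t,t+1]$ is then at most $e^{-2\log d(t)\log d(t+1)}\le d(t)^{-2}$. By (2) and (5), $p_*\ge(1-C\varepsilon)p$.

Thus (4) gives $p\sim\sqrt{b_1b_k}/(\pi N)$. The extremal process converges to $\Pi$ with centring
$$\beta N-\frac3{2\beta}\log N+\frac1{2\beta}\log\frac{b_1b_k}{\pi^2},$$
however slowly $b_1$ and $b_k$ diverge.

## 5. Proof of Theorem 2

Theorem 1 shows that condition 2 implies condition 1. Suppose now that $\Xi_n=\sum_\sigma\delta_{X_\sigma-c_n}$ converges to $\Pi$ but condition 2 fails. Along a subsequence, either $M_1$ or $M_k$ equals a constant $M$. Note that the counts in bounded intervals converge in law.

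**Case $M_1=M$.** Put $F_n(x)=\mathbb P(\Xi_n([x,x+1])=0)^{1/M}$. This is the probability that one given subtree of the root puts no point in $[x,x+1]$. Conditioning on its first edge gives
$$F_n(x)=\int g_n(y)\varphi_{b_1}(y-x)\,dy$$
for some $g_n$ with values in $[0,1]$. By Cauchy–Schwarz,
$$F_n(0)^2\le F_n(x)\int\frac{\varphi_{b_1}(y)^2}{\varphi_{b_1}(y-x)}\,dy=F_n(x)\,e^{x^2/b_1}.$$
But $F_n(x)\to\exp(-e^{-\beta x}\mu([0,1])/M)$. This limit violates the inequality as $x\to-\infty$.

**Case $M_k=M$.** Let $E=[x,x+1]$ and $E'=[x-1,x+2]$. Condition on the first $k-1$ levels. For $v$ of level $k-1$, let $\pi_v$ be the conditional law of the recentred energy of its first child. It is Gaussian with the fixed variance $\log_2M$. Put
$$q(E)=1-\prod_v(1-\pi_v(E)).$$

Fix $R>1$. There is $\delta\in(0,1/R)$, depending only on $R$ and $M$, such that
$$\pi_v(E)\le\delta\quad\Longrightarrow\quad\pi_v(E')\ge R\,\pi_v(E).$$
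Indeed, $\pi_v(E)$ is small only if the mean of $\pi_v$ is far from $E$, and $\pi_v(E')/\pi_v(E)$ tends to infinity with that distance.

If $q(E)\le\delta$, it follows that $q(E')\ge1-e^{-Rq(E)}\ge Rq(E)/2$. So in all cases
$$q(E)\le\frac2Rq(E')+\frac{q(E)^2}\delta .$$
The families of first children, second children, and so on are conditionally independent and identically distributed. Taking expectations therefore gives
$$\frac1M\mathbb P(\Xi_n(E)\ge1)\le\frac2R\,\mathbb P(\Xi_n(E')\ge1)+\frac1\delta\,\mathbb P(\Xi_n(E)\ge2).$$
Let $n\to\infty$, divide by $\mu(E)$, and let $x\to+\infty$. We obtain $1/M\le2(e^\beta+1+e^{-\beta})/R$, which is false for large $R$. ∎

## 6. The first correction

In this section the profile is homogeneous, $k\ge2$, $M=2^b$, and $b$ is large in terms of $x_0$. Write
$$W_j=W_{jb},\qquad d_j=d(jb),\qquad h_j=10\log d_j,\qquad \omega_j=\omega_{jb}.$$

The variable $W_j$ has variance $bv_j$. Given $W_j=0$, the two sides are independent bridges. They are nonnegative at their grid points with probabilities $1/j$ and $1/(k-j)$. Hence
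$$p\,\omega_j=\frac{\varphi_{bv_j}(0)}{j(k-j)},\qquad \omega_j=\frac{v_j^{-3/2}}{\sqrt{2\pi b}}. \tag{11}$$
Since $v_j\ge\frac12\min(j,k-j)$,
$$\sum_j\frac{\omega_jh_j^2}{\sqrt b}\le\frac Cb\sum_{n\ge1}\frac{\log^2(nb)}{n^{3/2}}\le C\varepsilon^2. \tag{12}$$

**Lemma 10.** Let $\kappa_j:\mathbb R\to[0,1]$ be Borel functions, equal to $0$ below $-h_j$ and to $1$ above $h_j$. Then, uniformly in these functions and in $k$,
$$\frac1p\,\mathbb E\prod_{j=1}^{k-1}\kappa_j(W_j)=1+\sum_j\omega_j\Bigl(\int_{-h_j}^{h_j}\kappa_j(w)\,dw-h_j\Bigr)+O(\varepsilon^2).$$

*Proof.* Define $\rho_j$ by
$$\rho_j(w)\,dw=\mathbb P(W_j\in dw,\ W_i\ge h_i\text{ for all }i\ne j).$$
The events $\{|W_j|<h_j,\ W_i\ge h_i\text{ for all }i\ne j\}$ are disjoint. They lie in $\{W\ge-h\text{ on }T\}\setminus\{W\ge h\text{ on }T\}$. Therefore
$$p(h)+\sum_j\int_{-h_j}^{h_j}\kappa_j\rho_j\ \le\ \mathbb E\prod_j\kappa_j(W_j)\ \le\ p(-h)-\sum_j\int_{-h_j}^{h_j}(1-\kappa_j)\rho_j. \tag{13}$$
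By (1), $p(\pm h)/p=1\mp\sum_j\omega_jh_j+O(\varepsilon^2)$. In view of (12) and (13), it suffices to prove
$$\rho_j(w)\ge p\,\omega_j\bigl(1-Ch_j/\sqrt b\bigr)\qquad(|w|\le h_j). \tag{14}$$

Since $v_j\ge1/2$, the density of $W_j$ at $w$ is at least $\varphi_{bv_j}(0)e^{-h_j^2/b}$.

Given $W_j=w$, the constraints for $i<j$ require a bridge from $0$ to $0$ on $[0,jb]$ to exceed $h_i-wi/j$ at time $ib$. Put $d_i'=b\min(i,j-i)$. Then $d_i\le d_i'+d_j\le d_i'd_j$, so
$$|h_i-wi/j|\le2h_j+10\log d_i'.$$
By (2) applied on $[0,jb]$, these constraints hold with probability at least $j^{-1}(1-30h_j/\sqrt b)$. The same argument applies to $i>j$, with $k-j$ in place of $j$. Multiplying the three bounds and using (11) gives (14), which is trivial when its right side is negative. ∎

### Proof of Theorem 3

By Proposition 8, $\Lambda(f)$ is bounded. So (6) gives $\mathcal L(f)=\Lambda(f)+O(2^{-b})$, and it suffices to expand $\Lambda(f)$.

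Suppose first that $I\le1/b$. Then $\Lambda(f)=O(1/b)$ by Proposition 8 with $K=\log b$. The claimed expansion is also $O(\varepsilon^2)$, because $\int|x|f\,d\mu\le C\sqrt I$. We may therefore assume $|\log I|\le\log b$, and also $|x_0|\le\log b$.

**Step 1: truncation.** In (9), the inequality $W_j<-h_j$ implies
$$W_j+(r-x)j/k<\ell(t_j)-H_{\log b}(t_j).$$
By Lemma 7, inserting the indicator of $\{W\ge-h\text{ on }T\}$ changes (9) by $O(1/b)$.

Since $p(-h)/p\le C$, we may then discard $x>\log b$ at a cost $O(1/b)$. For the remaining $x$, we have $e^{-(r-x)^2/(2N)}=1+O(\varepsilon^2)$. Fix such an $x$, so that $|x|\le\log b$.

**Step 2: identifying the factors $\chi_j$.** Let $r_m$ and $\Lambda^{(m)}$ denote $r$ and $\Lambda$ for the homogeneous tree with $m$ levels and the same $b$. Thus $\beta r_m=\frac32\log m+\frac12\log b$. Put
$$m_j=r_k-r_{k-j}-(r_k-x)\frac jk,\qquad c_j=m_j+\frac{\log I}\beta .$$
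For $z=w+(r-x)j/k$, the definitions give
$$\Lambda_j(z)=\Lambda^{(k-j)}(f_w),\qquad f_w=f(\,\cdot-w+m_j),\qquad \mu(f_w)=e^{-\beta(w-c_j)}. \tag{15}$$

We claim that
$$|m_j|\le3\log d_j,\qquad |c_j|\le4\log d_j .$$
For $j\le k/2$, both $r_k-r_{k-j}$ and $r_kj/k$ lie in $[0,\frac32\log d_j]$, by the formula for $r_m$ and (5). For $j>k/2$, the same holds for $r_k(k-j)/k$ and $r_{k-j}$. The claim follows, since $|x|$ and $|\log I|$ are at most $\log d_j$.

*The range $w>h_j$.* Here $f_w$ vanishes below $6\log d_j$. By (10),
$$1-\chi_j(z)\le\Lambda_j(z)\le Cd_j^{-6}.$$
Replacing all such factors by $1$ thus changes the truncated integral by $O(1/b)$.

*The range $|w|\le h_j$.* Let $\chi(\lambda)=(1-e^{-\lambda})/\lambda$. We show that
$$\chi_j(z)=\chi\bigl(e^{-\beta(w-c_j)}\bigr)+O(h_j/\sqrt b). \tag{16}$$
Both $\chi_j$ and $\chi$ take values in $[0,1]$, so we may assume that $h_j/\sqrt b$ is below a small constant.

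Apply Proposition 8 to the subtree, with $K=2h_j$. The function $f_w$ vanishes below $-K$, and $\mu(f_w)\ge e^{-\beta K}$. Therefore
$$\Lambda_j(z)=\mu(f_w)\bigl(1+O(h_j/\sqrt b)\bigr).$$
Now (16) follows from (15), the bound $|\lambda\chi'(\lambda)|\le1$, and the elementary inequality
$$0\le e^{-\lambda}-(1-\lambda/M)^M\le\lambda^2e^{-\lambda}/M\qquad(0\le\lambda\le M).$$

**Step 3: integration.** After Steps 1 and 2, the factors in (9) are functions $\kappa_j(W_j)$ as in Lemma 10. Integration by parts gives
$$\int_\delta^\infty\frac{1-e^{-\lambda}}{\lambda^2}\,d\lambda=-\log\delta+1-\gamma+O(\delta)\qquad(\delta\downarrow0).$$
Integrate (16), substitute $\lambda=e^{-\beta(w-c_j)}$, and use $h_j-|c_j|\ge6\log d_j$. This gives
$$\int_{-h_j}^{h_j}\kappa_j(w)\,dw-h_j=\frac{1-\gamma}\beta-c_j+O(h_j^2/\sqrt b).$$
By Lemma 10 and (12),
$$\frac1p\,\mathbb E\prod_j\kappa_j(W_j)=1+\frac1\beta\sum_j\omega_j(1-\gamma-\beta c_j)+O(\varepsilon^2). \tag{17}$$

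We have $\omega_j=\omega_{k-j}$, and direct computation gives
$$\frac\beta2(c_j+c_{k-j})=-\frac34\log v_j-\frac14\log b+\frac{\beta x}2+\log I .$$
By (11), the right side of (17) therefore equals
$$1+\frac1{\sqrt b}\Bigl[A_k\Bigl(\frac14\log b+1-\gamma-\log I-\frac{\beta x}2\Bigr)+\frac34D_k\Bigr]+O(\varepsilon^2),$$
uniformly in $|x|\le\log b$.

Integrate this against $f(x)\mu(dx)$ over $x\le\log b$. Extending the integral of the explicit terms to all $x$ costs $O(1/b)$. This proves Theorem 3. ∎

### Proof of Corollary 4

Theorem 3 gives $\mathcal L(\mathbf 1_J)-\mu(J)\asymp\varepsilon$. Comparing the probabilities of having no point in $J$ shows that $\Delta(0)\ge\varepsilon/C$. Theorem 1 gives the matching upper bound.

Recentring by $c_*$ replaces $f$ by $f(\cdot-c_*)$, whose $\mu$-integral is
$$e^{-\beta c_*}I=I-\frac{A_kI\log b}{4\sqrt b}+O(\varepsilon^2).$$
This cancels the $\log b$ term in Theorem 3, applied with $x_0-1$ in place of $x_0$. So $\Lambda(f(\cdot-c_*))=\mu(f)+O(b^{-1/2})$, uniformly in $f:J\to[0,1]$. Lemma 9 gives $\Delta(c_*)\le Cb^{-1/2}$.

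It remains to bound $\Delta(c)$ from below for every $c$. For $|c|\le1$, let $g=\mathbf 1_{[x_0+c,\infty)}$. The terms of Theorem 3 that are linear in $f$ cancel in the combination
$$2\mathcal L(g/2)-\mathcal L(g)=\frac{A_k\,\mu(g)\log2}{\sqrt b}+O(\varepsilon^2).$$
On the other hand, the definition of $\Delta(c)$ gives
$$|e^{-\mathcal L(\theta g)}-e^{-\theta\mu(J)}|\le\Delta(c)\qquad\text{for }\theta\in\{\tfrac12,1\}.$$
These exponents are bounded, so $|2\mathcal L(g/2)-\mathcal L(g)|\le C\Delta(c)$. Hence $\Delta(c)\ge b^{-1/2}/C$.

Finally, $\mathbb P(\Xi([x_0+c,\infty))=0)$ is monotone in $c$. Theorem 1, used at $c=\pm1$, shows that for $|c|>1$ it differs from $e^{-\mu(J)}$ by at least a positive constant. This completes the proof. ∎
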